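\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoA}{Theorem A1}
\newtheorem*{TheoB}{Theorem A2}
\newtheorem*{TheoC}{Theorem B1}
\newtheorem*{TheoD}{Theorem B2}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[Noncommutative Lipschitz truncation]
{Lipschitz truncation and Lusin approximation in noncommutative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

A function with integrable gradient becomes Lipschitz after it is changed on a small set. More precisely, for $f \in W^{1,1}(\R^n)$ and $\lambda>0$ there is a $\lambda$-Lipschitz function $g$ with
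$$|\{f \neq g\}| \le \frac{c_n}{\lambda} \, \|\nabla f\|_1 .$$
This \emph{Lipschitz truncation} is the Calder\'on-Zygmund decomposition of Sobolev space theory. It underlies the Lusin property of Sobolev functions \cite{CZ,Li}, it is a basic tool in the calculus of variations \cite{AF}, and it is closely tied to real interpolation between $W^{1,1}$ and $W^{1,\infty}$ \cite{DS}. The usual proof restricts $f$ to a sublevel set of the maximal function of $\nabla f$ and then extends the restriction.

In a von Neumann algebra, Cuculescu's projections replace the sublevel sets. They have led to noncommutative Gundy and Calder\'on-Zygmund decompositions \cite{PR,Pa,CCP}. However, a Lipschitz function cannot be extended from a projection by the classical formulas, and the good parts of these decompositions are not gradients. Xiong, Xu and Yin \cite{XXY} left open the interpolation of the endpoint Sobolev spaces on quantum tori. Bourgain's duality method \cite{Bo} has since been adapted to this setting by Moyart \cite{Mo}. It splits $f$ into a Lipschitz part and a part of small \emph{norm}, but does not make the latter vanish anywhere. To our knowledge, the existence of a noncommutative Lipschitz truncation has remained open, even for matrix-valued functions with constants independent of the matrix size. In this paper we construct one for every trace preserving action of $\R^n$, with an absolute constant.

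Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\alpha$ be a weak$^*$ continuous action of $\R^n$ by trace preserving automorphisms. We write $\partial_1,\dots,\partial_n$ for its generators and set $\partial_0=id$. This covers operator-valued functions, quantum tori, quantum Euclidean spaces and commutators with commuting self-adjoint operators. The measure of the set where $x$ does not vanish is replaced by the \emph{rank}
$$\rk(x) = \tau\big(\mathrm{supp}\,|x|\big).$$
Thus $\rk(f-g)\le r$ means that $fq=gq$ for a projection $q$ with $\tau(\1-q) \le r$. We also put
$$[f]_{j,p} = \sup_{s>0} \frac1s \big\| \alpha_{se_j}f - f \big\|_p .$$
This is at most $\|\partial_j f\|_p$. For $p=1$ it is the total variation of $f$ in the $j$-th direction.

\begin{TheoA}
Let $f \in L_1(\M)+L_2(\M)$, $1 \le p \le 2$ and $\lambda_0,\lambda>0$, where $\lambda_0=\infty$ is allowed if $f \in L_2(\M)$. There exists $g \in L_2(\M)$ with $\|g\|_\infty \le \lambda_0$ and $\|\partial_j g\|_\infty \le \lambda$ for $1 \le j \le n$, such that
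$$\rk(f-g) \le \frac{\|f\|_p^p}{\lambda_0^p} + \frac{2}{\lambda^p}\sum_{j=1}^n [f]_{j,p}^p .$$
The first term is omitted if $\lambda_0=\infty$. Moreover, $\|\partial_j g\|_2^2 \le \lambda^{2-p}[f]_{j,p}^p$.
\end{TheoA}

For functions with values in $d \times d$ matrices, the classical theorem gives such a bound with an extra factor $d$, because it changes the whole matrix on the exceptional set. In Theorem A1 the constant depends neither on $\M$ nor on $n$.

In applications one needs the error to depend only on the large part of the gradient. The same element $g$ has this property.

\begin{TheoB}
Let $f \in L_1(\M)+L_2(\M)$ have derivatives $\partial_j f \in L_1(\M)+\M$. Given $\lambda>0$, set
$$E = \sum_{j=0}^n \tau\Big[ \Big( |\partial_j f| - \frac{\lambda}{5\sqrt{n+1}} \Big)_+ \Big].$$
There exists $g$ with $\|\partial_j g\|_\infty \le \lambda$ for $0 \le j \le n$, such that
$$\rk(f-g) \le \frac{9E}{\lambda} \qquad \mbox{and} \qquad \sum_{j=0}^n \|\partial_j(f-g)\|_1 \le 8\sqrt{n+1}\,E .$$
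\end{TheoB}

Let us describe the construction. We take $g$ to be the nearest point to $f$, in $L_2(\M)$, among the elements which satisfy the desired bounds. Then $f-g$ is the divergence of Lagrange multipliers, which live where the bounds are attained. Differentiation does not preserve supports in a noncommutative algebra, but it at most doubles the rank, and this is enough. The size of the contact projections is controlled by the invariance of the constraint under $\alpha$. In the scalar case this projection belongs to the theory of elastic-plastic torsion, and the use of invariance to obtain regularity goes back to Brezis and Stampacchia \cite{BS}.

We now turn to second derivatives. Let $\Delta=\sum_{j \ge 1} \partial_j^2$ and $A=id-\Delta$. Let $H^k$ be the space of those $x$ with $\partial^\gamma x \in L_2(\M)$ for $|\gamma| \le k$. We say that $Af$ \emph{has mass at most} $B$ if $f$ is the limit in $L_1(\M)$ of a sequence $A^{-1}a_m$ with $\|a_m\|_1 \le B$. This includes the case $\|Af\|_1 \le B$, and allows the Laplacian to be a measure. No assumption is made below on the mixed derivatives.

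\begin{TheoC}
Assume that $Af$ has mass at most $B$. For every $\lambda>0$ there exists $g \in H^2$ such that
$$\max_{|\gamma| \le 2} \|\partial^\gamma g\|_\infty \le 16(n+1)\lambda \qquad \mbox{and} \qquad \rk(f-g) \le \frac{4B}{3\lambda}.$$
\end{TheoC}

Let $C^k(\alpha)$ be the algebra of all $x \in \M$ for which $s \mapsto \alpha_s x$ is of class $C^k$ in the operator norm. The Lusin theorems of Calder\'on-Zygmund \cite{CZ} and Alberti-Bianchini-Crippa \cite{ABC} take the following form.

\begin{TheoD}
Let $\varepsilon>0$.
\begin{itemize}
\item[i)] If $1 \le p \le 2$, $f \in L_p(\M)$ and $[f]_{j,p}<\infty$ for all $j$, then $\rk(f-g)<\varepsilon$ for some $g \in C^1(\alpha)$.
\item[ii)] If $Af$ has finite mass, then $\rk(f-g)<\varepsilon$ for some $g \in C^2(\alpha)$.
\end{itemize}
\end{TheoD}

Theorems A1 and A2 are proved in Section \ref{S1}, which ends with applications to commutators and to interpolation. Theorems B1 and B2 are proved in Section \ref{S2}, where we also deduce Alexandrov's theorem for operator-valued convex functions. The proofs use only Hilbert space methods and basic facts on measurable operators from \cite{FK}. The preprints \cite{Mo,OSS} are cited from memory and for attribution only.

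\numberwithin{equation}{section}

\section{Lipschitz truncation} \label{S1}

We begin with some conventions. We write $L_p$ for $L_p(\M)$ and $\tau\{|x|>t\}$ for the trace of the spectral projection of $|x|$ associated to $(t,\infty)$. We regard $L_2$ as a real Hilbert space with
$$\langle x,y \rangle = \mathrm{Re}\,\tau(x^*y),$$
and use the same bracket for the other dualities. Derivatives are weak: $\partial_j x=y$ means that $\alpha_{se_j}x-x=\int_0^s \alpha_{ue_j}y\,du$ when tested against $L_1 \cap \M$. By weak compactness, $\|\partial_j x\|_p=[x]_{j,p}$ for $p=2,\infty$, in the sense that the derivative exists in $L_p$ if the right hand side is finite.

The left and right supports of $x$ both have trace $\rk(x)$. The rank is subadditive and invariant under trace preserving automorphisms. We shall often use the inequality
\begin{equation} \label{distr}
\tau\{|x|>t\} \le \rk(y) + \tau\{|x-y|>t\}.
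\end{equation}
It implies that the rank is lower semicontinuous for convergence in measure.

Given $x=u|x|$ and $\lambda>0$, define
$$\vartheta_\lambda(x) = u\,(|x|-\lambda)_+ .$$
Then $\|x-\vartheta_\lambda(x)\|_\infty \le \lambda$ and $\rk \vartheta_\lambda(x)=\tau\{|x|>\lambda\}$. Comparison of generalized singular values gives
\begin{equation} \label{excess}
\|\vartheta_\lambda(x)\|_1 = \inf\big\{ \|e\|_1 : \|x-e\|_\infty \le \lambda \big\}.
\end{equation}
If $x \in L_1+L_2$, then $\vartheta_\lambda(x) \in L_1$ and $x-\vartheta_\lambda(x) \in L_2$. For $x \in L_2$ we have
$$\langle \vartheta_\lambda(x), x-\vartheta_\lambda(x) \rangle = \lambda \|\vartheta_\lambda(x)\|_1 .$$
Hence $x-\vartheta_\lambda(x)$ is the metric projection of $x$ onto $\{y \in L_2 : \|y\|_\infty \le \lambda\}$. It follows that $x \mapsto \frac12\|\vartheta_\lambda(x)\|_2^2$ is convex and differentiable on $L_2$, with gradient $\vartheta_\lambda$.

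\subsection{Penalization}

Exact Lagrange multipliers for constraints in the operator norm need not be measurable operators. The following standard device avoids them.

\begin{lemma} \label{penal}
Let $R_j$ be finitely many bounded operators on $L_2$. Given $f \in L_2$, let $g$ be its metric projection onto
$$K=\big\{ x \in L_2 : \|R_j x\|_\infty \le 1 \mbox{ for all } j \big\}.$$
There exist $g_\varepsilon \in L_2$, converging to $g$ in $L_2$ as $\varepsilon \to 0$, such that
$$f-g_\varepsilon = \frac1\varepsilon \sum_j R_j^* \, \vartheta_1(R_j g_\varepsilon).$$
\end{lemma}

\dem Put $\Psi(x)=\sum_j \|\vartheta_1(R_jx)\|_2^2$ and let $g_\varepsilon$ minimize $\|f-x\|_2^2+\Psi(x)/\varepsilon$. The stated identity is the Euler equation. Comparison with $g$ gives
$$\|f-g_\varepsilon\|_2^2+\Psi(g_\varepsilon)/\varepsilon \le \|f-g\|_2^2 .$$
Since $\Psi$ is weakly lower semicontinuous, every weak limit point of $g_\varepsilon$ belongs to $K$ and is at distance at most $\|f-g\|_2$ from $f$. So $g_\varepsilon \to g$ weakly and $\|f-g_\varepsilon\|_2 \to \|f-g\|_2$. The convergence is therefore in norm. \fin

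\subsection{Commuting automorphisms}

We first treat difference operators. Let $T_1,\dots,T_n$ be commuting trace preserving automorphisms and let $c_0,\dots,c_n \ge 0$. Set
$$S_0=c_0\,id, \qquad S_j=c_j(T_j-id), \qquad K=\big\{ x \in L_2 : \|S_jx\|_\infty \le 1, \ 0 \le j \le n \big\}.$$
Call $f$ \emph{admissible} if $f \in L_2$, or if $c_0>0$ and $f \in L_1+L_2$. For such $f$ the functional
$$J_f(x)=\tfrac12\|x\|_2^2-\langle f,x \rangle$$
is defined on $K$. If $c_0>0$, then $f_m=f-\vartheta_m(f)$ belongs to $L_2$ and tends to $f$, in the sense that $\|f-f_m\|_1 \to 0$. Thus $J_{f_m} \to J_f$ uniformly on $K$. In all cases $J_f$ is continuous, coercive and strongly convex on $K$. It has a unique minimizer $g=\Pi f$, which satisfies
\begin{equation} \label{VI}
\langle f-g, x-g \rangle \le 0 \quad \mbox{and} \quad J_f(x) \ge J_f(g)+\tfrac12\|x-g\|_2^2 \qquad (x \in K).
\end{equation}
For $f \in L_2$ this is the metric projection. By \eqref{VI} and uniform convergence, $\Pi f_m \to \Pi f$ in $L_2$ when $c_0>0$.

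\begin{lemma} \label{key}
Let $f$ be admissible, $g=\Pi f$ and $h=f-g$.
\begin{itemize}
\item[i)] We have $\langle S_jh,S_jg \rangle \ge 0$ for $0 \le j \le n$.
\item[ii)] If $b_j \in L_2$ and $\|b_j\|_\infty \le \beta<1$, then
$$(1-\beta)^2 \rk(h) \le \|S_0g-b_0\|_2^2 + 2\sum_{j=1}^n \|S_jg-b_j\|_2^2 .$$
\end{itemize}
\end{lemma}

\dem Taking $x=0$ in \eqref{VI} proves i) for $j=0$. For $j \ge 1$, the automorphism $T_j$ commutes with every $S_i$, so $T_j^{\pm1}g \in K$. Adding the two corresponding instances of \eqref{VI}, we get
$$\big\langle h, \, 2g-T_jg-T_j^{-1}g \big\rangle \ge 0 .$$
This is i), because $S_j^*S_j=c_j^2(2\,id-T_j-T_j^{-1})$.

To prove ii), assume first that $f \in L_2$ and apply Lemma \ref{penal} with $R_j=S_j$. The map $S_0^*$ does not increase the rank. For $j \ge 1$, the map $S_j^*=c_j(T_j^{-1}-id)$ at most doubles it. Therefore
$$\rk(f-g_\varepsilon) \le \tau\{|S_0g_\varepsilon|>1\} + 2\sum_{j=1}^n \tau\{|S_jg_\varepsilon|>1\}.$$
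By Chebyshev's inequality,
$$\tau\{|S_jg_\varepsilon|>1\} \le \tau\{|S_jg_\varepsilon-b_j|>1-\beta\} \le (1-\beta)^{-2}\|S_jg_\varepsilon-b_j\|_2^2 .$$
Let $\varepsilon \to 0$ and use the lower semicontinuity of the rank. For a general admissible $f$, apply this to $f_m$ and let $m \to \infty$ in the same way. \fin

\begin{proposition} \label{discrete}
Let $f$ be admissible and $g=\Pi f$.
\begin{itemize}
\item[i)] For $1 \le p \le 2$ we have $\|S_jg\|_2^2 \le \|S_jf\|_p^p$ and
$$\rk(f-g) \le \|S_0f\|_p^p+2\sum_{j=1}^n \|S_jf\|_p^p .$$
\item[ii)] Let $\beta=1/(5\sqrt{n+1})$ and $E=\sum_{j=0}^n \|\vartheta_\beta(S_jf)\|_1$. Then
$$\rk(f-g) \le 9E \qquad \mbox{and} \qquad \sum_{j=0}^n \|S_j(f-g)\|_1 \le 8\sqrt{n+1}\,E .$$
\end{itemize}
\end{proposition}

\dem By Lemma \ref{key} i), H\"older's inequality and $\|S_jg\|_\infty \le 1$,
$$\|S_jg\|_2^2 \le \langle S_jf,S_jg \rangle \le \|S_jf\|_p \, \|S_jg\|_2^{2/p'} .$$
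This gives the first inequality in i). The second follows from Lemma \ref{key} ii) with $b_j=0$.

For ii), put $h=f-g$ and
$$e_j=\vartheta_\beta(S_jf), \qquad b_j=S_jf-e_j, \qquad y_j=S_jg-b_j, \qquad Y^2=\sum_{j=0}^n \|y_j\|_2^2 .$$
Then $Y<\infty$, $\|y_j\|_\infty \le 1+\beta$ and $S_jh=e_j-y_j$. As $\beta \le 1/5$, Lemma \ref{key} ii) gives
\begin{equation} \label{rankY}
\rk(h) \le \tfrac{25}{8}\,Y^2 .
\end{equation}
Let $p_j$ be the left support of $S_jh$. Then $\tau(p_j) \le 2\rk(h) \le (\frac52 Y)^2$. Using Lemma \ref{key} i), we find
\begin{align*}
\|y_j\|_2^2 &= \langle y_j,e_j \rangle - \langle S_jg,S_jh \rangle + \langle b_j,S_jh \rangle \\
&\le \langle y_j,e_j \rangle + \langle p_jb_j, e_j-y_j \rangle \\
&\le (1+2\beta)\|e_j\|_1 + \tfrac52 \beta\, Y \|y_j\|_2 .
\end{align*}
Summing over $j$ yields
$$Y^2 \le \tfrac75 E + \tfrac52 \beta \sqrt{n+1}\,Y^2 = \tfrac75 E+\tfrac12 Y^2 .$$
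Hence $Y^2 \le \frac{14}{5}E$, and \eqref{rankY} gives $\rk(h) \le 9E$. Finally $S_jh=p_j(e_j-y_j)$, so
$$\sum_{j=0}^n \|S_jh\|_1 \le E+\tfrac52 Y \sum_{j=0}^n \|y_j\|_2 \le E+\tfrac52\sqrt{n+1}\,Y^2 \le 8\sqrt{n+1}\,E .$$
This completes the proof. \fin

\subsection{Passage to derivations}

Here we prove Theorems A1 and A2. For the latter we take $\lambda_0=\lambda$. For $k \ge 1$ set
$$D_j^k=2^k\big(\alpha_{2^{-k}e_j}-id\big) \quad (1 \le j \le n), \qquad D_0^k=id .$$
Apply the previous paragraph with $S_0=id/\lambda_0$ and $S_j=D_j^k/\lambda$. Denote the constraint set by $K_k$ and the minimizer by $g_k$. If $l \le k$, then $D_j^l$ is an average of operators $\alpha_sD_j^k$. Thus
\begin{equation} \label{mono}
\|D_j^lx\|_q \le \|D_j^kx\|_q \qquad (l \le k, \ 1 \le q \le \infty).
\end{equation}
In particular the sets $K_k$ decrease. The numbers $J_f(g_k)$ increase and are bounded by $J_f(0)=0$. By \eqref{VI},
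$$\tfrac12\|g_k-g_l\|_2^2 \le J_f(g_k)-J_f(g_l) \qquad (l \le k).$$
So $g_k$ converges in $L_2$ to some $g \in \bigcap_k K_k$. We have $\|g\|_\infty \le \lambda_0$, and $\|\alpha_{se_j}g-g\|_\infty \le \lambda s$ for every dyadic rational $s>0$. By continuity of $\alpha$ on $L_2$ the latter holds for all $s>0$, whence $\|\partial_jg\|_\infty \le \lambda$.

Since $\|D_j^kf\|_p \le [f]_{j,p}$, Proposition \ref{discrete} i) bounds $\rk(f-g_k)$ by the quantity in Theorem A1. This bound passes to the limit. By \eqref{mono} we also have $\|D_j^lg_k\|_2^2 \le \lambda^{2-p}[f]_{j,p}^p$ for $l \le k$. Letting $k \to \infty$ and then $l \to \infty$ completes the proof of Theorem A1.

Under the hypothesis of Theorem A2, $D_j^kf$ is an average of translates of $\partial_jf$. By \eqref{excess},
$$\|\vartheta_t(D_j^kf)\|_1 \le \|\vartheta_t(\partial_jf)\|_1 \qquad (t>0).$$
Proposition \ref{discrete} ii) and \eqref{mono} then give
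$$\rk(f-g_k) \le \frac{9E}{\lambda}, \qquad \sum_{j=0}^n \|D_j^l(f-g_k)\|_1 \le 8\sqrt{n+1}\,E \qquad (l \le k).$$
Let $k \to \infty$, using Fatou's lemma for the second inequality. Finally, $D_j^l(f-g)$ tends to $\partial_j(f-g)$ when tested against $L_1 \cap \M$. Letting $l \to \infty$ proves Theorem A2. \fin

\subsection{Further comments}

We record two consequences of the first order theorems.

\noindent A. \emph{Commutators.} Let $D_1,\dots,D_n \in \M$ be commuting self-adjoint operators and let $\alpha_s(x)=e^{is \cdot D}xe^{-is \cdot D}$. Then $\partial_j=i[D_j,\cdot\,]$, and Theorem A1 with $p=1$ and $\lambda_0=\infty$ reads as follows.

\begin{corollary}
Let $X \in L_2(\M)$ and assume that $B=\sum_j \|[D_j,X]\|_1$ is finite. For every $r>0$ there exists $Y \in L_2(\M)$ with
$$\rk(X-Y) \le r, \qquad \max_j \|[D_j,Y]\|_\infty \le \frac{2B}{r}, \qquad \sum_j \|[D_j,Y]\|_2^2 \le \frac{2B^2}{r}.$$
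\end{corollary}

For matrices, $r$ is the usual rank and the constants do not depend on the size. As an illustration, let $F$ be $1$-Lipschitz on Euclidean $\R^n$. The joint spectral theorem for left and right multiplications gives $\|[F(D),Y]\|_2^2 \le \sum_j \|[D_j,Y]\|_2^2$. Also $\rk [F(D),X-Y] \le 2r$. Taking $r=B/t$ in \eqref{distr}, we obtain
$$\tau\big\{ |[F(D),X]|>t \big\} \le 2r+\frac{2B^2}{rt^2} = \frac{4B}{t}.$$
This recovers, for such $X$ and with constant $4$, the weak type estimates of \cite{CPSZ,CSZ}, which settled the Nazarov-Peller conjecture and its version for commuting tuples.

\noindent B. \emph{The $K$-functional.} Equip $W^{1,1}$ and $W^{1,\infty}$ with the norms $\sum_{j=0}^n\|\partial_jf\|_1$ and $\max_{0 \le j \le n}\|\partial_jf\|_\infty$. Let $f$ be as in Theorem A2, and suppose that $\partial_jf=e_j+b_j$ with $\|b_j\|_\infty \le \beta$. If $\lambda=5\sqrt{n+1}\,\beta$, then $E \le \sum_j\|e_j\|_1$ by \eqref{excess}. The decomposition $f=(f-g)+g$ therefore gives
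$$K\big(t,f;W^{1,1},W^{1,\infty}\big) \le 8\sqrt{n+1}\; K\big(t,(\partial_jf)_{j=0}^n;\ell_1(L_1),\ell_\infty(\M)\big).$$
On quantum tori this is the first order DeVore-Scherer theorem asked for in \cite{XXY}. We do not claim the qualitative statement as new, in view of \cite{Mo}. The additional information is the explicit constant and the small rank of $f-g$.

\section{Second derivatives and Lusin approximation} \label{S2}

In this section we prove Theorems B1 and B2. The semigroup $P_t=e^{t\Delta}$ is a Gaussian average of the automorphisms $\alpha_s$. Hence $P_t$ and $A^{-1}=\int_0^\infty e^{-t}P_t\,dt$ are contractions on every $L_p$. By the spectral theorem, the domain of $A$ in $L_2$ is $H^2$, and the operators
$$R_\gamma=\partial^\gamma A^{-1} \qquad (|\gamma| \le 2)$$
are contractions on $L_2$ with $R_\gamma^*=\pm R_\gamma$. There are at most $(n+1)^2$ of them. If $h \in H^2$ and $|\gamma| \le 2$, then $\partial^\gamma h$ is an $L_2$ limit of linear combinations of at most four translates of $h$. Thus
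\begin{equation} \label{rankder}
\rk(\partial^\gamma h) \le 4\rk(h).
\end{equation}

\subsection{Truncation of the Laplacian}

The first step is a noncommutative form of partial balayage \cite{GS}. Obstacle problems of this kind were used to prove weak type bounds for the classical Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}.

\begin{lemma} \label{balayage}
Given $a \in L_2$ and $\lambda>0$, we may write $a=\mu+Ah$ with $h \in H^2$ and
$$\|\mu\|_\infty \le \lambda, \qquad \|\mu\|_2^2 \le \langle a,\mu \rangle, \qquad \rk(h) \le \|\mu\|_2^2/\lambda^2 .$$
In particular $\|\mu\|_2^2 \le \min\{\lambda\|a\|_1,\|a\|_2^2\}$. If $\mu'$ corresponds to $a'$ at the same level $\lambda$, then
\begin{equation} \label{compare}
\big\|A^{-1}(\mu-\mu')\big\|_2^2 \le 2\lambda \big\|A^{-1}(a-a')\big\|_1 .
\end{equation}
\end{lemma}

\dem Let $\mu$ minimize $\langle A^{-1}(a-x),a-x \rangle$ on the weakly compact convex set
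$$\mathcal{C}=\big\{ x \in L_2 : \|x\|_\infty \le \lambda, \ \|x\|_2 \le \|a\|_2+1 \big\}.$$
With $h=A^{-1}(a-\mu)$, minimality gives
\begin{equation} \label{VI2}
\langle h,x-\mu \rangle \le 0 \qquad (x \in \mathcal{C}).
\end{equation}
Take $x=e^{-tA}\mu$, divide by $t$ and let $t \to 0$. We get $\langle Ah,\mu \rangle \ge 0$, that is, $\|\mu\|_2^2 \le \langle a,\mu \rangle$. In particular $\|\mu\|_2 \le \|a\|_2$, so the $L_2$ constraint is not attained. By convexity, \eqref{VI2} holds for every $x \in L_2$ with $\|x\|_\infty \le \lambda$.

Write $h=u|h|$ and $q_\delta=\chi_{(\delta,\infty)}(|h|)$. Taking $x=\lambda uq_\delta$ and letting $\delta \to 0$, we see that $h \in L_1$ and $\langle h,\mu \rangle=\lambda\|h\|_1$. The operator $z=\lambda\1-\mathrm{Re}(u^*\mu)$ is positive and satisfies $\tau(|h|z)=0$. Hence $\tau(q_\delta z)=0$, which gives
$$\lambda\,\tau(q_\delta)=\langle uq_\delta,\mu \rangle \le \tau(q_\delta)^{1/2}\|\mu\|_2 .$$
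The rank estimate follows as $\delta \to 0$. Finally, adding the inequalities \eqref{VI2} for $a$ and $a'$ gives
$$\langle A^{-1}(\mu-\mu'),\mu-\mu' \rangle \le \langle A^{-1}(a-a'),\mu-\mu' \rangle .$$
Since $A^{-2} \le A^{-1}$, this implies \eqref{compare}. \fin

\subsection{Bounded second derivatives}

A bounded Laplacian does not imply bounded second derivatives. We remove this obstruction by alternating Lemma \ref{balayage} with an approximation in $L_2$. The scheme is in the spirit of Kislyakov's correction theorems \cite{Ki}.

\begin{lemma} \label{approx}
If $\mu \in L_2$ and $\|\mu\|_\infty \le \lambda$, there exists $\nu \in L_2$ with
$$\|\mu-\nu\|_2 \le \tfrac14\|\mu\|_2 \qquad \mbox{and} \qquad \max_{|\gamma| \le 2}\|R_\gamma\nu\|_\infty \le 8(n+1)\lambda .$$
\end{lemma}

\dem We may assume that $\lambda=1$ and $\mu \neq 0$. Set $C=8(n+1)$ and apply Lemma \ref{penal} to $\mu$ and the operators $R_\gamma/C$. Let $\nu$ be the projection and $\nu_\varepsilon$ its approximations. It suffices to prove that $\phi=\mu-\nu_\varepsilon$ satisfies $\|\phi\|_2 \le \frac14\|\mu\|_2$. We have
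$$\phi=\sum_\gamma R_\gamma^*F_\gamma, \qquad F_\gamma=\frac{1}{\varepsilon C}\,\vartheta_1(R_\gamma\nu_\varepsilon/C) \in L_1 \cap L_2 .$$
Put $\Phi=\sum_\gamma\|F_\gamma\|_1$, which we may assume is not zero. Since $\langle F_\gamma,R_\gamma\nu_\varepsilon \rangle \ge C\|F_\gamma\|_1$, we obtain
\begin{equation} \label{lower}
\|\phi\|_2^2+C\Phi \le \langle \phi,\mu \rangle .
\end{equation}

Decompose $F_\gamma=m_\gamma+Ah_\gamma$ by Lemma \ref{balayage} at the level $t=64\Phi/\|\mu\|_2^2$. Let $\psi=\sum_\gamma R_\gamma^*m_\gamma$. Then
$$\|\psi\|_2 \le \sum_\gamma \big(t\|F_\gamma\|_1\big)^{1/2} \le (n+1)\sqrt{t\Phi}.$$
Moreover $\phi-\psi=\sum_\gamma \pm\partial^\gamma h_\gamma$. By \eqref{rankder}, its left support $q$ has trace at most $4\Phi/t$. As $(\1-q)\phi=(\1-q)\psi$, we deduce that
\begin{align*}
\langle \phi,\mu \rangle &= \langle \psi,(\1-q)\mu \rangle+\langle \phi,q\mu \rangle \\
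&\le (n+1)\sqrt{t\Phi}\,\|\mu\|_2+2\sqrt{\Phi/t}\,\|\phi\|_2 \ = \ C\Phi+\tfrac14\|\mu\|_2\|\phi\|_2 .
\end{align*}
Comparison with \eqref{lower} proves the claim. \fin

\begin{proposition} \label{iterate}
If $\mu \in L_2$ and $\|\mu\|_\infty \le \lambda$, there exists $g \in H^2$ with
$$\max_{|\gamma| \le 2}\|\partial^\gamma g\|_\infty \le 16(n+1)\lambda \qquad \mbox{and} \qquad \rk(A^{-1}\mu-g) \le \frac{\|\mu\|_2^2}{3\lambda^2}.$$
\end{proposition}

\dem Set $\mu_0=\mu$. Suppose that $\mu_m$ has been defined and $\|\mu_m\|_\infty \le 2^{-m}\lambda$. Let $\nu_m$ be given by Lemma \ref{approx} at the level $2^{-m}\lambda$. Then use Lemma \ref{balayage} at the level $2^{-m-1}\lambda$ to write
$$\mu_m-\nu_m=\mu_{m+1}+Ah_{m+1}.$$
By induction $\|\mu_m\|_2 \le 4^{-m}\|\mu\|_2$, and so $\rk(h_m) \le 4^{-m}\|\mu\|_2^2/\lambda^2$. The series $\sum_m\nu_m$ converges in $L_2$. Define $g=A^{-1}\sum_m\nu_m$. Then
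$$\|\partial^\gamma g\|_\infty \le \sum_{m \ge 0} 8(n+1)2^{-m}\lambda \qquad \mbox{and} \qquad A^{-1}\mu-g=\sum_{m \ge 1}h_m \quad \mbox{in } L_2 .$$
Summing the ranks completes the proof. \fin

We can now prove Theorem B1. Let $A^{-1}a_m \to f$ in $L_1$ with $\|a_m\|_1 \le B$. Replacing $a_m$ by $a_m-\vartheta_{t_m}(a_m)$ with $t_m$ large, we may assume that $a_m \in L_2$. Write $a_m=\mu_m+Ah_m$ as in Lemma \ref{balayage}. Then
$$\|\mu_m\|_2^2 \le \lambda B \qquad \mbox{and} \qquad \rk(h_m) \le B/\lambda .$$
Passing to a subsequence, $\mu_m$ converges weakly in $L_2$ to some $\mu$ with $\|\mu\|_\infty \le \lambda$ and $\|\mu\|_2^2 \le \lambda B$. By \eqref{compare}, $A^{-1}\mu_m \to A^{-1}\mu$ in the norm of $L_2$. Hence $h_m \to f-A^{-1}\mu$ in measure, and $\rk(f-A^{-1}\mu) \le B/\lambda$. The element $g$ of Proposition \ref{iterate} satisfies
$$\rk(f-g) \le \frac{B}{\lambda}+\frac{B}{3\lambda},$$
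as required. \fin

\subsection{Lusin approximation}

Here we prove Theorem B2. Take $k=1$ in case i) and $k=2$ in case ii), and write $\|x\|_{k,\infty}=\max_{|\gamma| \le k}\|\partial^\gamma x\|_\infty$. For every $r \in H^k$ and $\lambda>0$ there is $r' \in H^k$ with
\begin{equation} \label{star}
\|r'\|_{k,\infty} \le \lambda \qquad \mbox{and} \qquad \rk(r-r') \le c_n\lambda^{-2}\|r\|_{H^k}^2 .
\end{equation}
For $k=1$ this is Theorem A1 with $p=2$. For $k=2$ it follows from Lemma \ref{balayage}, applied to $Ar$, and Proposition \ref{iterate}.

Theorem A1 or B1, used at a large level, provides $r_1 \in H^k$ with $\|r_1\|_{k,\infty}<\infty$ and $\rk(f-r_1)<\varepsilon/2$. Suppose that $r_m$ has been constructed, and put $s_m=P_tr_m$. As a Gaussian average of a bounded element, $s_m$ belongs to $C^k(\alpha)$, and $\|s_m\|_{k,\infty} \le \|r_m\|_{k,\infty}$. Moreover $s_m \to r_m$ in $H^k$ as $t \to 0$. For $t$ small enough, \eqref{star} applied to $r_m-s_m$ gives $r_{m+1} \in H^k$ such that
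$$\|r_{m+1}\|_{k,\infty} \le 2^{-m} \qquad \mbox{and} \qquad \rk(r_m-s_m-r_{m+1}) \le 2^{-m-1}\varepsilon .$$
The series $g=\sum_m s_m$ converges for the norm $\|\ \|_{k,\infty}$, so $g \in C^k(\alpha)$. Since $\|r_m\|_\infty \to 0$, we have
$$f-g=(f-r_1)+\sum_{m \ge 1}(r_m-s_m-r_{m+1}),$$
where the series converges in the operator norm. Therefore $\rk(f-g)<\varepsilon$. \fin

\subsection{Examples and further comments}

Let $\N$ be a von Neumann algebra with separable predual and a faithful normal tracial state $\sigma$. Take $\M=L_\infty(\R^n)\bar\otimes\N$ with the translation action. The elements of $C^k(\alpha)$ are then functions $\R^n \to \N$ of class $C^k$ in norm, and
$$\rk(f)=\int_{\R^n}\sigma\big(\mathrm{supp}\,|f(x)|\big)\,dx .$$

\noindent A. \emph{Alexandrov's theorem.} The Lusin form of Alexandrov's theorem on convex functions extends to the operator order.

\begin{corollary}
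Let $f:\R^n \to \N$ be self-adjoint, locally bounded and convex for the operator order. For every ball $U$ and every $\varepsilon>0$ there is $g \in C^2(\R^n;\N)$ such that
$$\int_U \sigma\big(\mathrm{supp}\,|f(x)-g(x)|\big)\,dx<\varepsilon .$$
\end{corollary}

\dem Applying states, we see that $f$ is locally Lipschitz in norm. Its mollifications $f_\delta$ are convex, so $\Delta f_\delta \ge 0$. Let $\chi \ge 0$ be smooth, compactly supported and equal to $1$ on $U$. Then
$$\|\chi\Delta f_\delta\|_1=\int \chi\,\sigma(\Delta f_\delta)=\int (\Delta\chi)\,\sigma(f_\delta)$$
stays bounded as $\delta \to 0$. The other terms of $A(\chi f_\delta)$ are bounded in $L_1$ by the Lipschitz estimate. As $\chi f_\delta \to \chi f$ in $L_1$, the element $A(\chi f)$ has finite mass. Apply Theorem B2 ii). \fin

\noindent B. \emph{Exceptional sets do not suffice.} The rank cannot be replaced by the Lebesgue measure of $\{x : f(x) \neq g(x)\}$. Let $Z$ be the coordinate function in $\N=L_\infty(0,1)$, and let $f(x)=|x-Z|$. This function is convex and Lipschitz. At each $x \in (0,1)$ its difference quotients converge weakly$^*$ to $\mathrm{sgn}(x-Z)$, while staying at distance at least $1$ from it in norm. So $f$ agrees with a $C^1$ function only on a discrete subset of $(0,1)$.

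\noindent C. \emph{What is not proved.} We do not know whether the factors $\sqrt{n+1}$ in Theorem A2 and $n+1$ in Theorem B1 are necessary. Derivatives of order three and higher are not covered. The proof of Lemma \ref{balayage} uses that $e^{-tA}$ is a contraction on $\M$, and this fails in general for higher powers of $A$.

\end{document}
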